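\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Large deviations for finitely valued coefficients]{Large Deviations and Hole Probabilities for Zeros of Random Entire Functions with Finitely Valued Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
\[
f(z)=\sum_{n=0}^\infty\xi_n\frac{z^n}{\sqrt{n!}},
\]
where the $\xi_n$ are i.i.d.\ and take finitely many values. We prove that the zeros of $f$, rescaled by $r$, satisfy a large deviation principle at speed $r^2$, and we compute the rate function. For random signs it is $\log2$ times the mass of the singular part on an explicit family of measures, and is infinite elsewhere. The proof rests on a deterministic description of all limiting zero distributions of such series.

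We also determine hole probabilities. For random signs, the disk $\{|z-w|<r\}$ is free of zeros with probability $2^{-(4\sqrt2+o(1))|w|r}$ when $w\to\infty$ along a ray and $|w|^{1/3}\log^3|w|\le r=o(|w|)$. If the coefficients vanish with probability $p_0>0$, the disk $\{|z|<r\}$ is free of zeros with probability comparable to $p_0^{er^2-\log r}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be a finite set with at least two points, and let
\begin{equation}\label{eq:f}
f(z)=\sum_{n=0}^\infty\xi_na_nz^n,\qquad a_n=(n!)^{-1/2},
\end{equation}
where the $\xi_n$ are independent and take each value $x\in K$ with probability $p(x)>0$. The main example is that of random signs. We study rare behavior of the zeros through the rescaled counting measure and the hole probability,
\[
\mu_r=\frac1{r^2}\sum_{f(z)=0}\delta_{z/r},\qquad
p_H(w,r)=-\log\PP\big(f(z)\ne0\text{ for }|z-w|<r\big).
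\]

For complex Gaussian coefficients these questions are well understood. Sodin and Tsirelson \cite{ST} showed that $p_H$ is of order $r^4$. Nishry \cite{N} found the constant $e^2/4$, and Ghosh and Nishry \cite{GN} described the zeros conditioned on a hole. Zeitouni and Zelditch \cite{ZZ} proved a large deviation principle for zeros of Gaussian polynomials. For Kac polynomials, Butez and Zeitouni \cite{BZ} extended it to a class of coefficients with a density.

Nishry \cite{N} asked what happens for other coefficients. He showed that if they lie in a compact set not containing $0$, then a large hole centered at the origin is impossible. The typical behavior of the zeros is known to be universal, both globally \cite{KZ} and locally \cite{TV}. However, we know of no published large deviation principle for the complex zeros when the coefficients are discrete. Here we prove one for every finitely supported law.

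We first describe the measures that can occur. A periodic sequence $\eta\colon\Z\to K$ has a unique representation $\eta_n=\sum_{\omega\in S}c_\omega\omega^n$, where $S$ is a finite set of roots of unity and $c_\omega\neq0$. We call $S$ its \emph{spectrum}. Only finitely many $K$-valued sequences have a given spectrum $S$. We denote by $J(S)$ the minimum, over these sequences, of the mean of $-\log p(\eta_n)$ over a period. Put
\[
h(z)=\begin{cases}\frac12\re z^2,&|\arg z|\le\pi/4,\\0,&\text{otherwise,}\end{cases}
\qquad h_S(z)=\max_{\omega\in S}h(\omega z),\qquad
\ell_t(z)=\frac t2\log\frac{e|z|^2}t,
\]
with the conventions $h_\emptyset=\ell_\infty=-\infty$ and $\ell_0=0$.

A \emph{pattern} is an at most countable family of disjoint intervals $(\alpha_j,\beta_j)\subset(0,\infty)$, each equipped with the spectrum $S_j$ of a periodic $K$-valued sequence. Its \emph{potential} is
\begin{equation}\label{eq:pot}
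u(z)=\begin{cases}\max\{\ell_{\alpha_j}(z),\,\ell_{\beta_j}(z),\,h_{S_j}(z)\},&\alpha_j<|z|^2<\beta_j,\\ |z|^2/2,&\text{for all other }z\ne0,\end{cases}
\end{equation}
extended to $z=0$ by its limit. If $\alpha_j=0$ and $S_j=\emptyset$, we also allow the variant in which the term $\ell_0$ is omitted. The \emph{measure} of the pattern is $\frac1{2\pi}\Delta u$, and its \emph{cost} is $\sum_jJ(S_j)(\beta_j-\alpha_j)$.

\begin{thm}\label{thm:ldp}
As $r\to\infty$, the measures $\mu_r$ satisfy a large deviation principle in the vague topology, at speed $r^2$, with a good rate function $I$. If $\mu$ is the measure of a pattern of finite cost, then this pattern is unique and
\[
I(\mu)=\sum_jJ(S_j)(\beta_j-\alpha_j).
\]
For all other measures $I(\mu)=\infty$. For random signs, $I(\mu)=\mu_{\rm sing}(\C)\log2$ whenever $I(\mu)<\infty$, where $\mu_{\rm sing}$ is the singular part of $\mu$.
\end{thm}

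The zeros can therefore leave the uniform distribution only in whole annuli. In such an annulus they gather on rays, on arcs of one circle, and on arcs of the Szeg\H o curves $|\zeta e^{1-\zeta}|=1$, where $\zeta=(\omega z)^2/t$ and $t\in\{\alpha_j,\beta_j\}$. For random signs, each zero that moves to these curves costs one bit.

Theorem \ref{thm:ldp} rests on a deterministic result. Write
\[
u_r(z)=r^{-2}\log|f(rz)|,\qquad\text{so that}\quad\mu_r=\tfrac1{2\pi}\Delta u_r.
\]

\begin{thm}\label{thm:struct}
Let $r\to\infty$ along a sequence, and let the coefficients $\xi_n\in K$ be arbitrary, possibly depending on $r$. The functions that occur as limits of $u_r$ are exactly the potentials of patterns.
\end{thm}

\begin{cor}\label{cor:equi}
Let $(\xi_n)$ be a fixed finitely valued sequence, not identically zero. Then $\mu_r$ tends to $1/\pi$ times the area measure if and only if the following holds. For every $q\ge1$ and $\eps>0$, and all large $N$, there is an $n\in[N,(1+\eps)N]$ with $\xi_{n+q}\ne\xi_n$. Under this condition, for every $\rho>0$,
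\[
r^{-\rho}\log\Big|\sum_n\xi_n\frac{(rz)^n}{(n!)^{1/\rho}}\Big|\longrightarrow\frac{|z|^\rho}\rho\qquad\text{in }L^1_{\rm loc}.
\]
\end{cor}

The M\"obius and Liouville functions satisfy this condition. In particular, the zeros of $\sum\mu(n)z^n/n!$ are angularly equidistributed. Benatar, Borichev and Sodin \cite{BBS} obtained this under the binary Chowla conjecture.

Our last result gives the hole probabilities. Put $p_0=\PP(\xi_n=0)$ and $p_*=\max_Kp$.

\begin{thm}\label{thm:hole}
{\rm(a)} If $p_0>0$, then, as $r\to\infty$,
\[
p_H(0,r)=(er^2-\log r)\log\frac1{p_0}+O(1).
\]
{\rm(b)} Let $K\subset\Z$ and fix $\theta$. If $w=Re^{i\theta}$, $R\to\infty$ and $R^{1/3}\log^3R\le r=o(R)$, then
\[
p_H(w,r)=\Big(4\sqrt2\,\log\frac1{p_*}+o(1)\Big)Rr.
\]
\end{thm}

The constant $4\sqrt2$ has a geometric origin. Use radial and angular coordinates $x,y$ centered at $w$, in units of $r$. If the $4\beta Rr$ coefficients with $|\sqrt n-R|\le\beta r$ follow a suitable periodic sequence, then the square $|x|+|y|<\beta$ is essentially free of zeros. The smallest such square that contains the unit disk has $\beta=\sqrt2$. The exponent $1/3$ marks the radius at which $Rr$ meets the Gaussian rate $r^4$.

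The proof of Theorem \ref{thm:struct} starts from Szeg\H o's theorem \cite{Sz}, in Helson's two-sided form \cite{He}: a finitely valued sequence with a spectral gap is periodic. We apply it to limits of shifted coefficient sequences, as Breuer and Simon \cite{BS} do for natural boundaries. The link between the spectrum of the coefficients and the distribution of zeros comes from \cite{BNS,BBS}.

Szeg\H o's theorem is too weak for Theorem \ref{thm:hole}(b), since the period it provides may be exponentially large in $R/r$. There we replace periodicity by a linear recurrence, found by the pigeonhole argument of Bloch and P\'olya \cite{BP}. A lower bound on arcs, of the kind used by Borwein and Erd\'elyi \cite{BE}, shows that the recurrence persists. A maximum principle for it then gives the sharp constant.

\section{Notations and Elementary Estimates}

We write $\D$ for the open unit disk and $\T$ for its boundary. The constants $C,c>0$ may depend on $K$ and $p$ and may change from line to line. By Stirling's formula, if $n/r^2\to t<\infty$, then $r^{-2}\log(a_n|rz|^n)\to\ell_t(z)$ for $z\ne0$.

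\begin{lem}\label{lem:tail}
For $s\ge0$,
\[
\sum_{|\sqrt n-|z||\ge s}a_n|z|^n\le C(1+|z|)\exp\big(\tfrac12|z|^2-\tfrac14s^2\big).
\]
If $|z|\to\infty$ and $s=o(|z|)$, the sum is at most $C|z|^2\exp\big(\frac12|z|^2-(1-o(1))s^2\big)$.
\end{lem}

\begin{proof}
Since $n!\ge(n/e)^n$, we have $a_n|z|^n\le\exp\big(\frac12|z|^2(1-\psi(n/|z|^2))\big)$, where $\psi(t)=t\log t-t+1$. The first bound follows from $\psi(t)\ge(\sqrt t-1)^2$. For the second, treat the terms with $n\le4|z|^2$ using the convexity of $\psi$ and the relation $\psi(t)\sim2(\sqrt t-1)^2$ as $t\to1$. Treat the remaining terms by the first bound.
\end{proof}

Put $E(z)=\sum a_nz^n$. For a periodic sequence $\eta$ with spectrum $S$, put
\[
E_\eta(z)=\sum_{n\ge0}\eta_na_nz^n=\sum_{\omega\in S}c_\omega E(\omega z).
\]
For every $\eps>0$ one has the known formula \cite{Ge}
\begin{equation}\label{eq:E}
E(z)\sim(8\pi)^{1/4}\sqrt z\,e^{z^2/2},\qquad z\to\infty,\quad|\arg z|\le\tfrac\pi4-\eps.
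\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{lem:E}
We have $\log|E(z)|\le h(z)+o(|z|^2)$ uniformly as $z\to\infty$. If $S\ne\emptyset$, then $r^{-2}\log|E_\eta(rz)|\to h_S(z)$ for all $z$ outside finitely many rays. In the interior of $\{h_S=0\}$ we also have $E_\eta(rz)\to0$.
\end{lem}

We use the following facts from \cite[Theorem 4.1.9]{Ho}. A sequence of subharmonic functions $v_k$ that is locally uniformly bounded above has a convergent subsequence. Here convergence means either convergence in $L^1_{\rm loc}$ to a subharmonic function $v$, or locally uniform convergence to $v\equiv-\infty$. In both cases
\begin{equation}\label{eq:hartogs}
v(z_0)=\lim_{\delta\to0}\ \limsup_{k\to\infty}\ \max_{|z-z_0|\le\delta}v_k(z),
\end{equation}
and the same holds with $\liminf$. By Lemma \ref{lem:tail}, every limit of $u_r$ is at most $|z|^2/2$.

We also need two lower bounds for analytic functions. Suppose that $T$ is analytic in a closed disk centered at $0$, and that $|T(0)|\ge1$ and $|T|\le M$. If an arc $\Gamma$ makes up the fraction $\kappa$ of the boundary circle, then subharmonicity of $\log|T|$ gives
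\begin{equation}\label{eq:arc}
\max_\Gamma|T|\ge M^{-1/\kappa}.
\end{equation}
The second bound is Cartan's estimate \cite[Lecture 11]{Le}. Suppose that $T$ is analytic in $|\zeta-\zeta_1|\le6\rho$, that $|T|\le M$ there, and that $T(\zeta_1)\neq0$. Let $0<\eps<1/2$. Then
\begin{equation}\label{eq:cartan}
\log\frac{|T(\zeta)|}{|T(\zeta_1)|}\ge-C\log\frac1\eps\cdot\log\frac M{|T(\zeta_1)|}
\end{equation}
for $|\zeta-\zeta_1|\le\rho$, outside a union of disks whose radii sum to at most $\eps\rho$.

\section{Periodic Runs of Coefficients}\label{sec:runs}

This section is deterministic. We let $r\to\infty$ along a sequence, allow the $\xi_n\in K$ to depend on $r$, and assume that $u_r\to u$. Define
\[
O(u)=\{t>0:\ u(z)<|z|^2/2\text{ for some }z\text{ with }|z|^2=t\}.
\]
This set is open, because $u$ is upper semicontinuous.

If $u$ is the potential of a pattern, then inside the $j$-th annulus $u(z)=|z|^2/2$ exactly when $\omega z>0$ for some $\omega\in S_j$. So the intervals of the pattern are the components of $O(u)$, and $u$ also determines the sets $S_j$.

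\subsection{A deficit forces periodicity}

For a bounded sequence $\eta$ and a smooth function $\chi$ on $\T$, put $\langle\eta,\chi\rangle=\sum_j\eta_j\int_\T\zeta^j\chi\,dm$, where $m$ is the normalized angular measure. An open arc $\Gamma$ is a \emph{gap} of $\eta$ if $\langle\eta,\chi\rangle=0$ for all $\chi$ supported in $\Gamma$. This property is invariant under shifts of $\eta$. We include the proof of the Szeg\H o--Helson theorem because we need a common period.

\begin{lem}\label{lem:szego}
For each arc $\Gamma$ there is a $q$ such that every $\eta\in K^\Z$ with the gap $\Gamma$ has period $q$.
\end{lem}

\begin{proof}
Take a smooth $\chi$ that vanishes on some arc and such that $1-\chi$ is supported in $\Gamma$. By Runge's theorem there is a polynomial $P$ with $P(0)=1$ and $|P(1/\zeta)|\le1/2$ on the support of $\chi$. Write $P^k(\zeta)=1+\sum_{j=1}^db_j\zeta^j$. Then
\[
\Big|\eta_0+\sum_{j=1}^db_j\eta_j\Big|=\big|\langle\eta,P^k(1/\zeta)\chi\rangle\big|\le C\|P^k(1/\zeta)\chi\|_{C^2}.
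\]
The right side tends to $0$ as $k\to\infty$, uniformly in $\eta$. So, for a suitable $k$, each term of $\eta$ is determined by the next $d$ terms. Consequently at most $|K|^d$ sequences have the gap $\Gamma$. They form a finite shift-invariant set, and hence have a common period.
\end{proof}

\begin{lem}\label{lem:local}
If $t\in O(u)$, there are $q$ and $\eps>0$ such that, for large $r$, we have $\xi_{n+q}=\xi_n$ whenever $|n/r^2-t|<\eps$.
\end{lem}

\begin{proof}
By \eqref{eq:hartogs}, there are an arc $\Gamma$ and $\eps,c>0$ such that $|f(\sqrt n\,\zeta)|\le e^{n/2-cr^2}$ for $\zeta\in\Gamma$ and $|n/r^2-t|<\eps$. Hence
\[
\frac{f(\sqrt n\,\zeta)}{a_n(\sqrt n\,\zeta)^n}=\sum_{j\ge-n}\xi_{n+j}\kappa_{n,j}\zeta^j,\qquad\kappa_{n,j}=\Big(\frac{n^j\,n!}{(n+j)!}\Big)^{1/2},
\]
tends to $0$ uniformly on $\Gamma$. Note that $0<\kappa_{n,j}\le1$, and that $\kappa_{n,j}\to1$ for each fixed $j$.

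Let $q$ be given by Lemma \ref{lem:szego}. Suppose that along a subsequence there are indices $n$ in our range with $\xi_{n+q}\ne\xi_n$. We may assume that $\xi_{n+j}\to\eta_j$ for every $j\in\Z$. Integrate the displayed series against a smooth function supported in $\Gamma$. Dominated convergence shows that $\Gamma$ is a gap of $\eta$. But $\eta_q\ne\eta_0$, a contradiction.
\end{proof}

\subsection{A periodic run determines the limit}

Let $\eta$ be a fixed periodic sequence with spectrum $S$. A \emph{run} of $\eta$ is a maximal interval $n_-<n<n_+$ of non-negative integers on which $\xi_n=\eta_n$. We allow $n_-=-1$ and $n_+=\infty$.

\begin{lem}\label{lem:run}
Suppose that $\eta$ has runs with $n_-/r^2\to\alpha$ and $n_+/r^2\to\beta>\alpha$. Suppose also that either $n_-\ge0$ for all $r$, or $n_-=-1$ for all $r$. Then
\[
u=\max\{\ell_\alpha,\ell_\beta,h_S\}\qquad\text{for }\alpha<|z|^2<\beta,
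\]
where $\ell_\alpha$ is omitted if $n_-=-1$. Moreover, $(\alpha,\beta)$ is a component of $O(u)$.
\end{lem}

\begin{proof}
Write $f=E_\eta+f_-+f_+$, where $f_-$ and $f_+$ are the sums of $(\xi_n-\eta_n)a_nz^n$ over $0\le n\le n_-$ and over $n\ge n_+$.

Let $\beta<\infty$. The quotients $f_+(rz)/(a_{n_+}(rz)^{n_+})$ are locally uniformly bounded in $|z|^2<\beta$, by comparison with a geometric series. Their values at $0$ are bounded away from $0$. By the maximum principle, $r^{-2}$ times the logarithm of their modulus tends to $0$ in $L^1_{\rm loc}$. Thus $r^{-2}\log|f_+(rz)|\to\ell_\beta$ in this disk. For $\beta=\infty$ the same conclusion follows from Lemma \ref{lem:tail}. If $n_-\ge0$, the same argument in the variable $1/z$ gives $r^{-2}\log|f_-(rz)|\to\ell_\alpha$ in $|z|^2>\alpha$. The term $E_\eta$ is covered by Lemma \ref{lem:E}.

The finite ones among these three limits are pairwise distinct almost everywhere, with one exception: $\ell_0$ and $h_S$ may both vanish in a sector. In that case $n_-=o(r^2)$, so the top term of $f_-(rz)$ dominates and $|f_-(rz)|\ge c$. Since $E_\eta(rz)\to0$ in the sector, there is no cancellation there either.

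Hence $u_r$ tends in measure to the maximum of the three limits. As $u$ is subharmonic and the maximum is continuous, they agree everywhere in the annulus. The formula shows that $(\alpha,\beta)\subset O(u)$. If $t\in(0,\infty)$ is an endpoint, upper semicontinuity gives $u\ge\ell_t=|z|^2/2$ on the circle $|z|^2=t$. So $t\notin O(u)$.
\end{proof}

\begin{prop}\label{prop:runs}
The limit $u$ is the potential of a pattern. For each interval $(\alpha_j,\beta_j)$ of this pattern there are a subsequence and a periodic sequence with spectrum $S_j$ whose runs satisfy $n_-/r^2\to\alpha_j$ and $n_+/r^2\to\beta_j$.
\end{prop}

\begin{proof}
Take $t\in O(u)$. By Lemma \ref{lem:local}, along a subsequence the coefficients with $n/r^2$ near $t$ agree with one fixed periodic sequence. Pass to a further subsequence along which the corresponding runs satisfy the assumptions of Lemma \ref{lem:run}. That lemma identifies $u$ over the component of $O(u)$ containing $t$. On the circles not belonging to $O(u)$ we have $u=|z|^2/2$ by definition.
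\end{proof}

\section{Proof of The First Two Theorems}

For $r\ge1$, the functions $u_r$ lie in the compact metrizable space $\mathcal S$ of subharmonic functions bounded above by $|z|^2+C$, together with $-\infty$. For $u\in\mathcal S$, let $I(u)$ be the cost of the pattern with potential $u$. Put $I(u)=\infty$ if there is no such pattern. We first prove the large deviation principle in $\mathcal S$.

\subsection{Upper bound}

If $u$ is not a potential, then by Proposition \ref{prop:runs} some neighborhood of $u$ contains no $u_r$ with $r$ large.

Now let $u$ be a potential, and choose compact intervals $\Lambda_j\subset(\alpha_j,\beta_j)$ for finitely many $j$. There is a neighborhood $\mathcal U$ of $u$ with the following property: if $r$ is large and $u_r\in\mathcal U$, then on each $r^2\Lambda_j$ the coefficients agree with a periodic sequence of spectrum $S_j$. Otherwise we would find a sequence $u_r\to u$ contradicting Proposition \ref{prop:runs}. Only finitely many sequences have spectrum $S_j$, so
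\[
\PP(u_r\in\mathcal U)\le C\exp\Big(-r^2\sum_jJ(S_j)|\Lambda_j|\Big).
\]
The sum can be made arbitrarily close to $I(u)$, or arbitrarily large if $I(u)=\infty$.

\subsection{Lower bound}

Suppose first that the pattern of $u$ consists of finitely many bounded intervals. Let $\eta^j$ be a sequence attaining $J(S_j)$. Let $\Omega_r$ be the event that, for every $j$,
\[
\begin{array}{lll}
\text{(i)}&\xi_n=\eta^j_n&\text{for }\lceil\alpha_jr^2\rceil<n<\lfloor\beta_jr^2\rfloor-1,\\
\text{(ii)}&\xi_n\ne\eta^j_n&\text{for }n=\lceil\alpha_jr^2\rceil\text{ and }n=\lfloor\beta_jr^2\rfloor-1.
\end{array}
\]
If the term $\ell_0$ is omitted, we require $\xi_0=0$ in place of the condition at $n=0$. Then $\log\PP(\Omega_r)=-r^2I(u)+O(1)$.

Consider the event that the coefficients left free by $\Omega_r$, with index at most $r^4$, contain a stretch of length at least $r$ with period at most $r/2$. It is independent of $\Omega_r$ and has probability at most $Cr^5p_*^{r/2}$. Take any sequence of outcomes in $\Omega_r$ for which it does not occur, and any limit $u'$ of the corresponding $u_r$. By Lemma \ref{lem:run}, the pattern of $u'$ contains the prescribed intervals, and $u'=u$ on their annuli. By Proposition \ref{prop:runs}, it has no other intervals. So $u'=u$. Hence, for every neighborhood $\mathcal U$ of $u$ and all large $r$,
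\[
\PP(u_r\in\mathcal U)\ge\tfrac12\PP(\Omega_r).
\]

A general pattern can be approximated by keeping finitely many of its intervals and shortening the unbounded one, if there is one. This does not increase the cost, and by \eqref{eq:pot} the potentials converge. So the lower bound $-I(u)$ holds for every potential $u$.

A diagonal argument now shows that every potential is a limit of functions $u_r$. Together with Proposition \ref{prop:runs}, this proves Theorem \ref{thm:struct}. Since $\mathcal S$ is compact, the matching local bounds give the large deviation principle in $\mathcal S$, with good rate function $I$ \cite[Theorem 4.1.11]{DZ}.

\subsection{From potentials to zeros}

Since $J(S)\ge\log(1/p_*)>0$, a pattern of finite cost has finite total length. In particular $I(-\infty)=\infty$. The map $u\mapsto\frac1{2\pi}\Delta u$ is continuous on $\mathcal S\setminus\{-\infty\}$. So the contraction principle gives the large deviation principle for $\mu_r$.

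Two potentials of finite cost with the same measure differ by a harmonic function. This function vanishes on any circle that avoids the annuli of both patterns, so it vanishes identically. This proves the uniqueness and the formula for $I(\mu)$.

It remains to identify the singular part. The circular mean of $u$ is a convex function of $\log|z|$. It lies below $|z|^2/2$ and touches it when $|z|^2=t\notin O(u)$. At such points the derivatives agree, and Jensen's formula gives
\[
\mu\{|z|^2<t\}=\mu\{|z|^2\le t\}=t.
\]
So the $j$-th annulus, with the origin included if $\alpha_j=0$, has mass $\beta_j-\alpha_j$. This mass is singular, since in the open annulus $u$ is locally a maximum of finitely many harmonic functions.

Outside the annuli, $\mu$ is $1/\pi$ times the area measure. This is clear when there are finitely many intervals, and follows in general by the approximation above. Thus $\mu_{\rm sing}(\C)=\sum_j(\beta_j-\alpha_j)$. For random signs $J\equiv\log2$, and Theorem \ref{thm:ldp} follows.\qed

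\begin{rem*}
If $0\notin K$, the same proof applies to the Weyl polynomials $\sum_{n\le N}\xi_na_nz^n$, with $r=\sqrt N$. A pattern then consists of intervals in $(0,1)$, together with the interval $(1,\infty)$, which has empty spectrum and no cost.
\end{rem*}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
Under the stated condition, Lemma \ref{lem:local} shows that $O(u)=\emptyset$ for every limit $u$. So $u_r\to|z|^2/2$. The proof of that lemma works equally for $a_n=(n!)^{-1/\rho}$. One replaces $r^2$, $\sqrt n$ and $|z|^2/2$ by $r^\rho$, $n^{1/\rho}$ and $|z|^\rho/\rho$, and the exponent $1/2$ in $\kappa_{n,j}$ by $1/\rho$.

If the condition fails, Lemma \ref{lem:run} gives a limit $u$ with $O(u)\ne\emptyset$. Cauchy's estimate for a fixed non-zero coefficient shows that $u\not\equiv-\infty$. The measure of $u$ is then singular on an annulus.
\end{proof}

Let us check the two arithmetic examples. Suppose that the M\"obius function has period $q$ on $[N,(1+\eps)N]$, with $N$ large, and fix a prime $l\nmid q$. Every residue class modulo $q$ contains a multiple of $l^2$ in this interval. So the function vanishes on the whole interval, which is false. The Liouville function takes opposite values at $qa^2$ and $2qb^2$, and the interval contains numbers of both forms.

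\section{The Hole at The Origin}

We prove Theorem \ref{thm:hole}(a). For $n=er^2-\log r+x$ with $x$ fixed, Stirling's formula gives $a_nr^n=(c+o(1))e^{-x/2}$. The terms $a_nr^n$ decrease for $n\ge r^2$, and do so geometrically for $n\ge2r^2$.

Suppose that $\xi_0\ne0$ and $\xi_n=0$ for $1\le n\le er^2-\log r+C$, with $C$ large. Then the constant term dominates in $r\D$, and there are no zeros. This gives the upper bound for $p_H(0,r)$.

For the lower bound we show that a hole forces $\xi_n=0$ for $1\le n\le er^2-\log r-C$, once $r$ and $C$ are large. If not, take a sequence of counterexamples with $r\to\infty$, $C\to\infty$ and $u_r\to u$.

Since $\xi_0\ne0$, the potential $u$ is harmonic in $\D$ and $u(0)=0$. So $\ell_0$ is not omitted, and \eqref{eq:pot} gives $u\ge0$. Hence $u=0$ in $\D$. The pattern therefore contains an interval $(0,\beta)$ with empty spectrum, and $\ell_\beta\le0$ in $\D$. The last inequality means that $\beta\ge e$.

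By Proposition \ref{prop:runs}, we may assume that the zero sequence has runs with $0\le n_-=o(r^2)$ and $n_+/r^2\to\beta$. On the circle $|z|=r/2$, the term of index $n_-$ dominates the rest of the series. By Rouch\'e's theorem, $n_-=0$.

Put $n=n_+$ and $M=a_nr^n$. By assumption $n\le er^2-\log r-C$. So $M\to\infty$ and $\beta=e$, and thus $\log M=o(n)$. Write
\[
f(rz)=\xi_0+Mz^nT(z).
\]
The functions $T$ are uniformly bounded in $|z|\le3/2$, and $|T(0)|\ge c$. Along a subsequence they converge to a function that does not vanish at some $z_0\in\T$. Substitute $z=z_0e^{(s-\log M)/n}$. Along a further subsequence, $f(rz)$ tends locally uniformly in $s$ to $c_1+c_2e^s$, with $c_1c_2\ne0$. By Hurwitz's theorem $f(rz)$ has a zero with $s$ bounded. For such $s$ we have $|z|<1$, a contradiction.\qed

When $0\notin K$, the same argument shows that there are no large holes at the origin, in agreement with \cite[Theorem 2]{N}.

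\section{Upper Bound for $p_H(w,r)$}

In this section and the next, $w$ and $r$ are as in Theorem \ref{thm:hole}(b), and $\lambda=R/r\to\infty$.

We first choose an integer $q\to\infty$ with $q\le\lambda/10$, and a $q$-th root of unity $\omega_0$ with $\arg(\omega_0w)=o(1/\lambda)$. If $\theta/2\pi$ is rational, let $q$ be a slowly growing multiple of its denominator. Otherwise use Dirichlet's theorem with denominators up to $\lambda/10$. The error is then $O(1/(q\lambda))$, and $q\to\infty$ by irrationality.

Let $x_*\in K$ have probability $p_*$, and let $x'$ be another point of $K$. Put $\eta_n=x'$ if $q\mid n$, and $\eta_n=x_*$ otherwise. Then
\[
E_\eta(z)=x_*E(z)+\frac{x'-x_*}q\sum_{\omega^q=1}E(\omega z).
\]
Fix $\eps\in(0,1)$, and let $\Omega$ be the event that $\xi_n=\eta_n$ whenever $|\sqrt n-R|\le(\sqrt2+\eps)r$. Then
\[
\log\PP(\Omega)=\big(4(\sqrt2+\eps)+o(1)\big)Rr\log p_*.
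\]

We claim that $\Omega$ implies a hole. Write $z=w(1+(x+iy)/\lambda)$ with $x^2+y^2<1$. The coefficient of $E(\omega_0z)$ has modulus at least $c/q$. By \eqref{eq:E}, the modulus of this term is at least
\[
\exp\big(\tfrac12|z|^2-(y^2+o(1))r^2\big).
\]
For the other $q$-th roots of unity we have $|\arg(\omega z)|\ge60/\lambda$. By \eqref{eq:E} and Lemma \ref{lem:E}, they contribute at most $\exp(\frac12|z|^2-2r^2)$ in total. Finally, on $\Omega$, Lemma \ref{lem:tail} gives
\[
|f(z)-E_\eta(z)|\le\exp\Big(\tfrac12|z|^2-\big((\sqrt2+\eps-|x|)^2-o(1)\big)r^2\Big).
\]
Since $\sqrt2-|x|\ge|y|$, the first term dominates, and $f(z)\ne0$. Letting $\eps\to0$ gives the upper bound.\qed

\section{Lower Bound for $p_H(w,r)$}

Put
\[
W=2Rr,\qquad x_n=\frac{n-R^2}W,\qquad k=\Big\lfloor\frac W{\log^2R}\Big\rfloor,\qquad L=\Big\lfloor\frac W{10\log^3R}\Big\rfloor.
\]
The assumption on $r$ says that
\begin{equation}\label{eq:regime}
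\lambda\le r^2/\log^9R.
\end{equation}
By a \emph{recurrence} we mean a relation $\sum_{j=0}^kb_j\xi_{n-j}=0$ with $b_j\in\{0,\pm1\}$ and $b_0\ne0$.

\begin{prop}\label{prop:rec}
Let $\eps>0$, and let $R$ be large. If $f$ has no zeros in $\{|z-w|<r\}$, then there are two intervals of integers in $\{n:|x_n|\le3\}$ such that a recurrence holds throughout each of them, and their union has at least $(2\sqrt2-\eps)W$ elements.
\end{prop}

The lower bound follows at once. There are at most $3^{2k+2}(7W)^4=e^{o(W)}$ choices for the recurrences and the intervals. For each choice, every coefficient with index in the union is determined by the earlier ones. So the hole probability is at most $e^{o(W)}p_*^{(2\sqrt2-\eps)W}$.

To prove the proposition, we take an arbitrary sequence of functions $f$ with holes, and show that the conclusion holds along a subsequence. We pass to subsequences freely.

\subsection{Replacing the weights}

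Put $\xi_n=0$ for $n<0$, and write $Z=x+iy$. Define
\[
g(Z)=\sum_n\xi_ne^{in\theta}e^{-r^2(Z-x_n)^2}.
\]
Since $\sum_{j\ge0}e^{-r^2j^2/W^2}\le3R$, we have $|g(Z)|\le CRe^{r^2y^2}$. So we may assume that $r^{-2}\log|g|\to v$, where $v\le y^2$.

\begin{lem}\label{lem:weights}
Either $v\equiv-\infty$, or $v$ is harmonic in $\D$.
\end{lem}

\begin{proof}
Put $g^*(Z)=f(we^{Z/\lambda})\exp(-\frac12R^2-R^2Z/\lambda-r^2Z^2)$. This function has no zeros in any fixed compact subset of $\D$ once $R$ is large. So it suffices to prove that $r^{-2}\log|g^*|\to v$. We have
\[
g^*(Z)=\sum_{n\ge0}\xi_ne^{in\theta}\,m(x_n)\,e^{-r^2(Z-x_n)^2},
\qquad m(t)=\frac{R^{R^2+Wt}\,e^{r^2t^2-R^2/2}}{\sqrt{\Gamma(R^2+Wt+1)}}.
\]
By Stirling's formula, in the complex disk $|t|\le\lambda^{1/4}$,
\[
\log m(t)=O(\log R+r^2|t|^3/\lambda)=o(r^2).
\]

Fix $Z_0$, a large $B$ and a small $\delta>0$. By Lemma \ref{lem:tail}, there is a $t_0$ such that the terms with $|x_n|>t_0$ contribute at most $e^{-Br^2}$ to either series in $|Z-Z_0|\le2$. Drop these terms. Replace $m$ by its Taylor polynomial $\sum_{j\le\delta r^2}m_jt^j$. On $[-t_0,t_0]$ the error is at most $e^{o(r^2)}(t_0\lambda^{-1/4})^{\delta r^2}$, so $g^*$ changes by at most $e^{-Br^2}$.

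Multiplying the $n$-th term of $e^{r^2Z^2}g(Z)$ by $x_n^j$, for all $n$, amounts to applying $(2r^2)^{-j}d^j/dZ^j$. We have $|m_j|\le e^{o(r^2)}$, and $j!\,(2\delta r^2)^{-j}\le1$ for $j\le\delta r^2$. Cauchy's estimates therefore give, for $|Z-Z_0|\le1$,
\[
|g^*(Z)|\le e^{(C\delta+o(1))r^2}\Big(\max_{|Z'-Z|\le\delta}|g(Z')|+e^{-Br^2}\Big),
\]
where $C$ depends only on $Z_0$. The same argument with $1/m$ gives this inequality with $g$ and $g^*$ interchanged. Let $\delta\to0$ and $B\to\infty$. By \eqref{eq:hartogs}, every limit of $r^{-2}\log|g^*|$ equals $v$.
\end{proof}

From now on put $Q=y^2-v\ge0$. Unless $Q\equiv\infty$, it is real analytic in $\D$, and $\Delta Q=2$ there.

\subsection{A recurrence and its endpoints}

Fix $x^0\in(-1,1)$, and take $L$ consecutive integers $n$ with $x_n\to x^0$. Consider the $2^{k+1}$ vectors $b\in\{0,1\}^{k+1}$. The sums $\sum_jb_j\xi_{n-j}$, taken at these $L$ integers, form integer vectors with at most $(Ck)^L<2^{k+1}$ possible values. Subtracting two vectors $b$ with the same sums gives a non-zero $b\in\{0,\pm1\}^{k+1}$ whose sums all vanish. After a shift of indices by at most $k=o(W)$, we may assume that $b_0\ne0$.

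Put $\gamma_n=\sum_jb_j\xi_{n-j}$. These are integers with $|\gamma_n|\le R^2$. Let $n_-<n<n_+$ be the maximal interval on which $\gamma_n=0$ and which contains our $L$ integers. We may assume that $x_{n_-}\to\alpha$ and $x_{n_+}\to\beta$, where $-\infty\le\alpha\le x^0\le\beta\le\infty$. Define
\begin{equation}\label{eq:G}
G(Z)=\sum_n\gamma_ne^{in\theta}e^{-r^2(Z-x_n)^2}=\sum_{j=0}^kb_je^{ij\theta}g(Z-j/W).
\end{equation}
From the first expression, for $x_{n_-}\le x\le x_{n_+}$,
\begin{equation}\label{eq:Gup}
|G(Z)|\le R^4\exp\big(r^2y^2-r^2\min\{x-x_{n_-},\,x_{n_+}-x\}^2\big).
\end{equation}

\begin{lem}\label{lem:ends}
For $\alpha\le x\le\beta$ and all $y$ we have $Q(x+iy)\le\min\{x-\alpha,\beta-x\}^2$. In particular, $Q$ vanishes on the lines $x=\alpha$ and $x=\beta$, when these numbers are finite.
\end{lem}

\begin{proof}
By symmetry and the upper semicontinuity of $v$, it is enough to treat $\beta<\infty$ and points $x'+iy'$ with $x'=\beta$ or $(\alpha+\beta)/2<x'<\beta$. Put $x=x_{n_+}$ in the first case and $x=x'$ in the second. For large $R$ we have $x\le x_{n_+}$ and
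\begin{equation}\label{eq:sep}
(x-x_{n_-})^2-(x_{n_+}-x)^2\ge(L/W)^2\ge c/\log^6R.
\end{equation}

The terms of $G$ with $n\ge n_+$ add up to $e^{in_+\theta}e^{-r^2(Z-x_{n_+})^2}T(\zeta)$, where
\[
T(\zeta)=\sum_{j\ge0}\gamma_{n_++j}\,e^{-r^2j^2/W^2}\zeta^j,\qquad\zeta=e^{i\theta}e^{(Z-x_{n_+})/\lambda}.
\]
Here $|T(0)|\ge1$, since $\gamma_{n_+}$ is a non-zero integer, and $|T|\le R^4$ in $\overline\D$. Fix $\delta>0$. By \eqref{eq:arc}, there is a $y$ with $|y-y'|\le\delta$ at which $|T(\zeta)|\ge R^{-4\pi\lambda/\delta}$.

The terms with $n\le n_-$ contribute at most $R^4\exp(r^2y^2-r^2(x-x_{n_-})^2)$. By \eqref{eq:sep} and \eqref{eq:regime}, this is negligible compared with the terms with $n\ge n_+$. Hence
\[
r^{-2}\log|G(x+iy)|\ge y^2-(\beta-x')^2-o(1).
\]
By the second expression in \eqref{eq:G}, the function $g$ satisfies the same bound at some point within distance $k/W=o(1)$. Now let $\delta\to0$ and use \eqref{eq:hartogs}.
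\end{proof}

\subsection{A maximum principle}

\begin{lem}\label{lem:convex}
Let $Z_0=x'+iy'\in\D$ satisfy $\alpha<x'<\beta$ and $Q(Z_0)<\min\{x'-\alpha,\beta-x'\}^2$. Then $v_{xx}(Z_0)\ge0$.
\end{lem}

\begin{proof}
Suppose that $v_{xx}(Z_0)<0$, and put $\tau=v_x(Z_0)$. For every small $\delta>0$ there is a $c>0$ such that
\begin{equation}\label{eq:concave}
v(Z_0\pm\delta)\mp\tau\delta<v(Z_0)-3c.
\end{equation}
By \eqref{eq:hartogs}, we can choose points $Z_*\to Z_0$ with $r^{-2}\log|g(Z_*)|\to v(Z_0)$. Put
\[
D(\zeta)=\sum_{|j|\le\delta W}g(Z_*+j/W)\,e^{-r^2\tau j/W}\zeta^j,\qquad P(\zeta)=\sum_{j=0}^kb_j\zeta^j.
\]
Consider the product $P(e^{i\theta-\tau/(2\lambda)}\zeta)\,D(\zeta)$, and note that $r^2/W=1/(2\lambda)$.

If $j$ is at distance more than $k$ from $\pm\delta W$ and $|j|\le\delta W$, then by \eqref{eq:G} the coefficient of $\zeta^j$ in the product is $e^{-r^2\tau j/W}G(Z_*+j/W)$. By \eqref{eq:Gup} and the hypothesis, its modulus is at most $\exp(r^2(v(Z_0)-3c))$, provided that $\delta$ and $c$ are small enough.

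The other non-zero coefficients involve only values of $g$ at points tending to $Z_0\pm\delta$. By \eqref{eq:concave}, \eqref{eq:hartogs} and $k/\lambda=o(r^2)$, their moduli are at most $\exp(r^2(v(Z_0)-3c+o(1)))$. So the product is at most $\exp(r^2(v(Z_0)-2c))$ on $\T$.

On the other hand, $\max_\T|D|\ge|g(Z_*)|$. By Bernstein's inequality, $|D|\ge|g(Z_*)|/2$ on an arc of length $1/W$. It follows that $|P|\le e^{-cr^2}$ on an arc $\Gamma$ of angular size $1/W$ of the circle $|\zeta|=e^{-\tau/(2\lambda)}$.

We show that this is impossible. We have $|P(0)|=1$, and $|P|\le R^2$ in $\overline\D$. By \eqref{eq:arc}, there is a $\zeta_1\in\T$ with $|P(\zeta_1)|\ge R^{-2\pi\lambda}$, whose argument is within $1/\lambda$ of that of the midpoint of $\Gamma$. The arc $\Gamma$ lies within distance $\rho=(|\tau|+2)/\lambda$ of $\zeta_1$. In the disk $|\zeta-\zeta_1|\le6\rho$ we have $|P|\le R^2e^{6\rho k}$.

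Apply \eqref{eq:cartan} with $\eps\rho=1/(20W)$. The exceptional disks do not cover $\Gamma$. So at some point of $\Gamma$,
\[
\log|P|\ge-C\log R\cdot(\lambda\log R+k/\lambda).
\]
The right side is $o(r^2)$, by \eqref{eq:regime} and the choice of $k$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rec}}

It suffices to find one or two intervals $(\alpha,\beta)$ as above that together cover a subset of $[-3,3]$ of length at least $2\sqrt2$. If $v\equiv-\infty$, Lemma \ref{lem:ends} forces $(\alpha,\beta)=(-\infty,\infty)$, and we are done. Otherwise there are two cases.

Suppose first that $Q=(x-t)^2$ in $\D$ for some real $t$. By symmetry we may assume that $t\le0$. Take $x^0\in(\max\{t,-1\},1)$. Since $Q$ vanishes on the lines $x=\alpha$ and $x=\beta$, we have $\alpha\le\max\{t,-1\}$ and $\beta\ge1$. Let $Z\to1$ in Lemma \ref{lem:ends}. This gives $\alpha\le t$ and $\beta\ge2-t$. If $t\le-1$, the interval $(\alpha,\beta)$ contains $(-1,3)$. If $-1<t\le0$, a second point $x^0\in(-1,t)$ gives in the same way an interval containing $(-2-t,t)$. In both situations we cover a set of length $4$.

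Now suppose that $Q$ is not of this form, and take $x^0=0$. If the line $x=\beta$ met $\D$, then $Q$ would vanish on a chord. So would its gradient, because $Q\ge0$. The harmonic function $Q-(x-\beta)^2$ would then vanish identically, which we have excluded. So $\beta\ge1$, and likewise $\alpha\le-1$.

By analyticity, $Q$ does not coincide with $(x-\alpha)^2$ or $(\beta-x)^2$ on any open subset of $\D$. So the inequality in Lemma \ref{lem:ends} is strict on a dense subset of $\D$. Lemma \ref{lem:convex} gives $v_{xx}\ge0$ in $\D$, and therefore
\[
Q_{yy}=2-v_{yy}=2+v_{xx}\ge2.
\]
For $0<s<1/\sqrt2$ we obtain
\[
(\beta-s)^2\ge\tfrac12\big(Q(s+is)+Q(s-is)\big)\ge Q(s)+s^2\ge s^2.
\]
Hence $\beta\ge2s$, and so $\beta\ge\sqrt2$. In the same way $\alpha\le-\sqrt2$. This proves the proposition and completes the proof of Theorem \ref{thm:hole}.\qed

\section{Open Problems and Further Directions}

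Theorem \ref{thm:hole}(b) does not cover radii comparable to $|w|^{1/3}$. It would be interesting to remove the logarithmic factor from its hypothesis, and to decide whether $p_H(w,r)/r^4$ has a limit when $r^3/|w|$ is fixed. We used the assumption $K\subset\Z$ to count the sums $\gamma_n$ and to bound the non-zero ones from below. We do not know whether the result holds for every finite $K$.

A second problem is to find the analogue of Theorem \ref{thm:struct} for unimodular coefficients, and the corresponding large deviation principle for Steinhaus variables. A unimodular sequence with a spectral gap need not be periodic, so we expect a much larger set of limits.

\section{Appendix: Proof of Lemma \ref{lem:E}}

For $\sigma\ge1/2$ one has $|\Gamma(\sigma+it)|\ge\Gamma(\sigma)(\cosh\pi t)^{-1/2}$. This allows us to move the line of integration to the right in the following integral. Summing the residues gives Lindel\"of's representation
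\begin{equation}\label{eq:lindelof}
E(-z)=\frac i2\int_{\re s=-1/2}\frac{z^s\,ds}{\sqrt{\Gamma(s+1)}\,\sin\pi s},\qquad|\arg z|<\frac{3\pi}4.
\end{equation}
Hence $E(z)=O(|z|^{-1/2})$ for $|\arg z|\ge\pi/4+\eps$. This proves the last assertion of the lemma.

The function $E$ has order $2$ and finite type, so its indicator is continuous. By \eqref{eq:E} and the bound just proved, the indicator is at most $h(e^{i\theta})$. The uniform estimate of an entire function by its indicator \cite[Lecture 8]{Le} gives the first assertion.

Suppose that $h_S(z)>0$. Outside finitely many rays, the maximum defining $h_S(z)$ is attained at a single $\omega$. The required limit then follows from \eqref{eq:E} and the first assertion.

It remains to bound $E_\eta$ from below on a ray in the interior of $\{h_S=0\}$. On this ray write $\omega z=-xe^{i\varphi_\omega}$ for $\omega\in S$, where $x=|z|$. The angles $\varphi_\omega$ are distinct and lie in $(-3\pi/4,3\pi/4)$. So the entire function $\Theta(s)=\sum_{\omega\in S}c_\omega e^{is\varphi_\omega}$ is not identically zero. By \eqref{eq:lindelof},
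\[
E_\eta(z)=\frac i2\int_{\re s=-1/2}\frac{x^s\,\Theta(s)\sqrt{s+1}}{\sqrt{\Gamma(s+2)}\,\sin\pi s}\,ds.
\]
Move the contour to the line $\re s=-3/2$, going around the slit $[-3/2,-1]$. The square root $\sqrt{s+1}$ has opposite values on the two sides of the slit, so
\[
E_\eta(z)=\pm\int_0^{1/2}x^{-1-t}\,\frac{\sqrt t\;\Theta(-1-t)}{\sqrt{\Gamma(1-t)}\,\sin\pi t}\,dt+O(x^{-3/2}).
\]
Let $j\ge0$ be the order of vanishing of $\Theta$ at $-1$. By Watson's lemma, $|E_\eta(z)|\sim c\,x^{-1}(\log x)^{-j-1/2}$ with $c>0$. Hence $r^{-2}\log|E_\eta(rz)|\to0=h_S(z)$ on the ray.\qed

\end{document}
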